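\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Hy}{\mathbb H}
\newcommand{\HH}{\mathcal H}
\newcommand{\til}{\widetilde}

\begin{document}
\title{Motions of limit sets via quasi-convex half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mj and Ohshika determined when, and at which points, the Cannon-Thurston maps of an algebraically convergent sequence of quasi-Fuchsian groups fail to converge. We give a short proof of their theorem. It rests on one estimate, uniform over all quasi-Fuchsian groups, which we obtain from the model manifold by counting.
\end{abstract}

\maketitle
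\tableofcontents

\section{Introduction}

Thurston asked how a limit set moves when its Kleinian group is deformed \cite[Question 14]{Th}. Mj and Series made the problem precise by parametrising limit sets with Cannon-Thurston maps. For algebraic limits it reads as follows.

\begin{qn}
Let $(\rho_n)$ be quasi-Fuchsian representations converging algebraically to $\rho_\infty$. Do their Cannon-Thurston maps $c_n$ converge pointwise to the Cannon-Thurston map $c_\infty$ of $\rho_\infty$?
\end{qn}

The answer was found in three stages.
\begin{enumerate}
\item It is yes when the geometric limit is geometrically finite \cite{MS1}.
\item It is yes for strong limits without parabolics, but no for Brock's examples \cite{Br}, where convergence fails at tips of crown domains \cite{MS2}.
\item Mj and Ohshika \cite{MO} gave a necessary and sufficient condition.
\end{enumerate}
The proof in \cite{MO} checks a convergence criterion for several classes of rays. It uses brick decompositions, repeated electrocution, the drilling theorem, and estimates from inside Mj's construction of Cannon-Thurston maps. We shall prove the theorem without these tools.

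Here is the terminology in outline; the definitions are in \S\ref{ends}. Assume that the image groups converge geometrically to $\Gamma$. Let $e$ be a simply degenerate end of the algebraic limit, with ending lamination $\lambda$ filling a subsurface $\Sigma$, and let $\sigma$ be a boundary curve of $\Sigma$. In $\Hy^3/\Gamma$, the cusp annulus of $\sigma$ runs from $e$ to an end $e'$. If $e'$ faces $e$ from the far side of a gap, then $e$ is {\bf coupled} with {\bf partner} $e'$, and the cusp {\bf conjoins} them. The cusp is {\bf untwisted} if the twisting about $\sigma$ stays bounded. A crown domain between $\lambda$ and $\sigma$ is {\bf well approximated} if it is realised on the side of the partner.

\begin{theorem}[Mj-Ohshika]\label{main1}
The maps $c_n$ fail to converge pointwise to $c_\infty$ if and only if there are $e$, $\sigma$ and a crown domain $C$ for $(\lambda,\sigma)$ such that, along some subsequence,
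\begin{enumerate}
\item $e$ is coupled, with partner $e'$;
\item the cusp of $\sigma$ conjoins $e$ and $e'$, and is untwisted;
\item $C$ is well approximated.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mj-Ohshika]\label{main2}
For $\xi\in S^1$, the sequence $(c_n(\xi))$ fails to converge to $c_\infty(\xi)$ if and only if $\xi$ is a tip of a crown domain as in Theorem \ref{main1}.
\end{theorem}

Both theorems come from Theorem \ref{qc}. It says that for any arc $I\subset S^1$, each thick point on the geodesic joining the images of the ends of $I$ is uniformly close to a model tube with an endpoint in $I$. We also use two background results that \cite{MO} uses: the bi-Lipschitz model together with its geometric limits, and Mj's theorem on the Cannon-Thurston map of a single group. We use no earlier theorem on convergence of Cannon-Thurston maps.

Several of the ideas have precedents. Retraction onto a ladder is due to Mitra \cite{Mit}, and half-spaces appear in \cite{LMS}. In unbounded geometry our retraction jumps, and the new point is that the jumps do no harm, because each passes through a given block at most once. Lemma \ref{growth} is a combinatorial form of the volume growth theorem of \cite{BCM}. Lemma \ref{div}, and its use against polynomial growth, follow Floyd \cite{Fl}, Gerasimov \cite{Ge} and Gerasimov-Potyagailo \cite{GP}. McMullen \cite{Mc} used chains of simple geodesics for punctured tori. The rescaling in Proposition \ref{nontip} is the one used for conical limit points in \cite{JKLO}.

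\section{Preliminaries}

\subsection{Laminations and pleated surfaces}
Let $S=\Hy^2/G$ be an orientable hyperbolic surface of finite area, other than the rigid thrice-punctured sphere. We treat a puncture as a curve whose lifts are the cusp points. The following facts are standard; see \cite{CEG}.

A geodesic in $\Hy^2$ is {\bf simple} if it crosses none of its $G$-translates. This is a closed condition. An end of a simple geodesic is either fixed by a non-trivial element of $G$, or accumulates in $S$ exactly on an {\bf irrational} lamination $\mu$, that is, a minimal one with no closed leaf. Let $\Sigma$ be the subsurface filled by $\mu$. A component of $\til\Sigma\setminus\til\mu$ is either a finite ideal polygon or a {\bf crown domain}, which lies between a lift of a boundary curve and infinitely many leaves. These leaves are its {\bf sides}, and their endpoints are its {\bf tips}.

The $\epsilon$-thick part of an incompressible pleated surface is covered by boundedly many unit discs. It is mapped into the $\epsilon'$-thick part of the target, where $\epsilon'$ depends only on $\epsilon$ and $S$.

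\subsection{Cannon-Thurston maps}

\begin{theorem}[\cite{Mj1,Mj2,Mj3}]\label{ct}
Let $\rho$ be a discrete faithful representation of $G$ in $\mathrm{PSL}_2\mathbb C$ that sends parabolics to parabolics. Its orbit map extends to a continuous equivariant map $c\colon S^1\to S^2$. Let $\lambda_+$ and $\lambda_-$ be the unions of the ending laminations and parabolic curves on the upper and lower sides. The fibres of $c$ are the classes of the relation generated by identifying the ends of each leaf, and the vertices of each complementary ideal polygon or crown domain, of $\til\lambda_+$ and of $\til\lambda_-$.
\end{theorem}

\subsection{The model manifold}
We transport the model to the hyperbolic manifold by the model homeomorphism.

\begin{theorem}[\cite{Min,BCM}]\label{model}
There is $K=K(S)$ with the following property. Let $\rho$ be quasi-Fuchsian and $M=\Hy^3/\rho(G)\cong S\times\mathbb R$. A resolution of the hierarchy of $\rho$ gives pants decompositions $P_0,\dots,P_m$, in which each curve occurs for an interval of indices, and $P_j$ arises from $P_{j-1}$ by an elementary move in a one-holed torus or four-holed sphere $W_j$. The manifold $M$ is a union of pieces $B_0,\dots,B_{m+1}$ and tubes, as follows.
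\begin{enumerate}
\item For $1\le j\le m$, the {\bf block} $B_j$ is $W_j\times[0,1]$ with trenches removed along the old and new curves. It is $K$-bi-Lipschitz to one of two standard blocks.
\item The {\bf exterior pieces} $B_0$ and $B_{m+1}$ are the boundary blocks together with the flaring ends. They have $K$-Lipschitz retractions onto their frontiers.
\item The pieces are glued along standard pairs of pants. A pair of pants belonging to $P_j$ exactly for $i\le j<k$ joins $B_i$ to $B_k$.
\item Each puncture and each curve of $\bigcup P_j$ has one tube, the product of its collar with an interval. The tube is a Margulis tube or cusp for a fixed Margulis constant, or else has uniformly bounded geometry. Outside the tubes the injectivity radius is at least $1/K$.
\end{enumerate}
\end{theorem}

For a lift $v$ of one of these curves, write $T_v\subset\Hy^3$ for the lifted tube. The {\bf endpoints} of $T_v$ will mean those of $v$ in $S^1$. The $T_v$ are uniformly quasi-convex, and a ball of bounded radius meets boundedly many of them.

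Orient all simple closed curves, and let $v^+$ be the forward endpoint of $v$, or the cusp point. Cut each pair of pants of $P_j$ into two ideal triangles that spiral forwards. Lifting gives a lamination $\Lambda_j$ of $\Hy^2$ with simple leaves. Its complementary regions are the {\bf triangles of level $j$}, and their vertices are points $v^+$. To each triangle $\Delta$ we assign, equivariantly, a point $x(\Delta)$ of the corresponding lifted pair of pants in $\Hy^3$, uniformly close to the tubes of its three vertices. A {\bf chain} is a sequence of triangles, of any levels, in which consecutive terms share a vertex.

\begin{lemma}\label{chain}
Suppose that $T_v$ and $T_w$ are joined by a path whose length outside the tubes is at most $r$. Then a chain of length at most $K(r+1)$ leads from a triangle with vertex $v^+$ to one with vertex $w^+$, where $K=K(S)$.
\end{lemma}

\begin{proof}
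Retract the path out of the exterior pieces. Distinct tubes are a definite distance apart, so the path can be divided into $O(r+1)$ parts, each lying in one tube or having bounded length in a lifted block or pair of pants. Each dividing point outside the tubes, or on their boundaries, is near some $x(\Delta)$. Triangles at the same tube share a vertex. Nearby triangles in a lifted block or pair of pants are joined by a bounded chain, since there are finitely many standard configurations.
\end{proof}

\subsection{Conditions on ends}\label{ends}
Let $\rho_n\to\rho_\infty$ and $\Gamma$ be as in the introduction, and fix $o\in\Hy^3$. Put $M_n=\Hy^3/\rho_n(G)$ and $N=\Hy^3/\Gamma$, and let $N_0$ be the non-cuspidal part of $N$.

We recall from \cite[\S4]{Oh} the setting in which the conditions are stated. Along a subsequence, the models of $M_n$ converge to a model of $N$ that embeds in $S\times(0,1)$. Each end of $N_0$ points upward or downward. It is geometrically finite or geometrically infinite, and in the second case it is simply degenerate or wild. No cusp annulus of $N_0$, other than those of punctures, is entirely vertical.

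Let $e$ be a simply degenerate end of the algebraic limit, with lamination $\lambda$ filling $\Sigma$. By the covering theorem \cite{Ca}, a neighbourhood $E\cong\Sigma\times[0,\infty)$ of $e$ embeds in $N_0$. We may assume that it points upward. Each block of $E$ occurs, with the same curves, in the model of $M_n$ for all large $n$.

Let $C\subset\til\Sigma$ be a crown domain along a lift $\til\sigma$ of a boundary curve $\sigma$. Let $s$ generate the stabiliser of $\til\sigma$, and let $p$ be the fixed point of $\rho_\infty(s)$. By Theorem \ref{ct}, $c_\infty$ sends every tip of $C$ to $p$. Let $A\subset\partial N_0$ be the cusp annulus of $\sigma$. One end of $A$ lies in $E$, and we let $e'$ be the end of $N_0$ containing the other.

Call the side of $\til\sigma$ containing $C$ the {\bf right} side. Unless $\sigma$ is a puncture, $A$ is a limit of tori, each made of a right, a bottom, a left and a top annulus. We meet them in this order when we follow $A$ away from $E$.

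\begin{definition}
The end $e$ is {\bf coupled} with {\bf partner} $e'$, and the cusp {\bf conjoins} them, if the following hold. The end $e'$ is geometrically infinite, points downward and lies above $e$. Near $e'$ there is a horizontal essential subsurface with a boundary curve on $A$, whose pull-back to $M_n$ is parallel into $\Sigma$ for large $n$.
\end{definition}

In this situation the bottom, left and top annuli have bounded size, and the far end of $A$ descends the right annulus from the top.

\begin{definition}
A conjoining cusp is {\bf untwisted} if the geodesics supported on the collar of $\sigma$ in the hierarchies of the $\rho_n$ have bounded length.
\end{definition}

This length can be read off in $\Hy^2$. Identify each of the two arcs cut off by $\til\sigma$ with $\mathbb R$ so that $s$ acts by $+1$, and call this coordinate {\bf position}. The {\bf slope} of a geodesic crossing $\til\sigma$ is the position of its right end minus that of its left end. Let $u_n$ be the curve that $\sigma$ replaces, and $u_n'$ the curve that replaces $\sigma$; at an exterior piece, take the transversal of the end marking instead. By \cite[\S5]{MM}, the length in question is
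\begin{equation}\label{twist}
|\operatorname{slope}(\til u_n')-\operatorname{slope}(\til u_n)|+O(1).
\end{equation}

Say that $C$ is {\bf realised} if there are a side $\ell$ of $C$ and integers $k_n$ such that the geodesics of $\Hy^3$ with endpoints $c_n(\partial(s^{k_n}\ell))$ converge to a geodesic.

Suppose that the partner $e'$ is simply degenerate, with surface $F$. Regard $F$ as a cusped surface with $\rho_\infty(s)\in\pi_1(F)<\Gamma$, and let $c_F$ be its Cannon-Thurston map. Pulling back identifies $F$ with subsurfaces $F_n\subset S$. Collapsing the arcs cut off by the boundary of $\til F_n$ gives monotone maps $\kappa_n\colon S^1\to\partial_\infty\til F$. After translating by powers of $s$ and passing to a subsequence, the $\kappa_n$-images of the tips converge to points other than the cusp point of $\sigma$. These {\bf limit tips} are the vertices of the limit of the pulled-back crowns.

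\begin{definition}
For a simply degenerate partner, $C$ is {\bf well approximated} if some side of this limit is realised by a geodesic in $N$. Equivalently, $c_F(\zeta')\neq p$ for some limit tip $\zeta'$. For a wild partner, $C$ is {\bf well approximated} if it is realised.
\end{definition}

\begin{rmk}
We have fixed the reading of \cite{MO} in three places.
\begin{enumerate}
\item The conditions are required along a subsequence. This is necessary, since two sequences with the same limits can be interleaved.
\item Twisting is described in \cite{MO} both by the hierarchy and by a shortest curve on the flat torus. We use only the former. The comparison of the two in \cite[\S9]{Min} allows an error proportional to the height of the tube, which is unbounded here.
\item A wild end is not carried by a single surface. For a wild partner we take well approximation to mean convergence of the realisations, which is how the proofs in \cite{MO} use it. For a simply degenerate partner, we prove in Proposition \ref{well} that the two notions agree.
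\end{enumerate}
\end{rmk}

\subsection{Scheme of the proof}
Theorem \ref{main1} follows from Theorem \ref{main2}, which we prove in three steps.
\begin{enumerate}
\item In Section \ref{sqc} we prove the uniform estimate.
\item In Section \ref{snontip} we deduce convergence at every point that is not a tip of a crown domain of an ending lamination.
\item In Section \ref{stip} we treat the tips, by applying the estimate along the tube of $\sigma$.
\end{enumerate}

\section{Quasi-convexity of half-spaces}\label{sqc}

\begin{theorem}\label{qc}
For every $\epsilon>0$ there is $K=K(S,\epsilon)$ with the following property. Let $\rho$ be quasi-Fuchsian with Cannon-Thurston map $c$, and let $I\subset S^1$ be a closed arc with ends $a\ne b$. If a point of the geodesic $(c(a),c(b))$ has injectivity radius at least $\epsilon$, then it lies within $K$ of a tube with an endpoint in $I$.
\end{theorem}

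In this section, $K$ and the words `near' and `bounded' refer to constants depending only on $S$ and $\epsilon$. A point of $S^1$ is {\bf generic} if it is not an endpoint of a leaf of any $\Lambda_j$. Only countably many points are not generic, so by shrinking $I$ slightly we may assume that $a$ and $b$ are generic. Let $\HH$ be the union of the tubes with an endpoint in $I$.

We may take $\epsilon$ so small that the $\epsilon$-thin part lies inside the tubes. Let $X$ be obtained from $\Hy^3$ by removing those components of the lifted $(\epsilon/2)$-thin part which are horoballs or have radius at least $10$. The injectivity radius is bounded below on $X$. Moreover:
\begin{itemize}
\item[$(*)$] If a geodesic segment with ends in $X$ passes within $2$ of $x\in X$, then it contains a point of $X$ within $5$ of $x$.
\end{itemize}
Indeed, start at depth at most $2$ in a removed component, and follow the segment in a direction in which the depth does not increase. It leaves the component within time $3$.

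\subsection{Two counting lemmas}
Let $\mathcal B$ be the graph with vertices $B_0,\dots,B_{m+1}$ and one edge for each gluing pair of pants. Exactly $|\chi(S)|$ edges cross the gap between $j$ and $j+1$, namely the pants of $P_j$.

\begin{lemma}\label{growth}
Suppose that the vertices of a graph are linearly ordered, and that at most $w$ edges cross each gap. Then a ball of radius $r$ has at most $(2r+1)^w$ vertices.
\end{lemma}

\begin{proof}
We induct on $w$, the case $w=0$ being clear. Join the centre of the ball to its first and last vertices by geodesics, and delete their edges from the ball. At most $w-1$ of the remaining edges cross each gap. In the remaining graph, every vertex is within $r$ of one of the at most $2r+1$ vertices of the two geodesics.
\end{proof}

For $x,y\in X$, let $\delta(x,y)$ be the least number of hops of length at most $5$, between points of $X$, needed to go from $x$ to $y$. A hop has bounded depth in the tubes, so it can be pushed out of them with bounded length. Hence, if $x$ and $y$ project near $B_i$ and $B_j$, then
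\begin{equation}\label{lip}
d_{\mathcal B}(B_i,B_j)\le K\delta(x,y)+K.
\end{equation}

\begin{lemma}\label{div}
If $z_0,\dots,z_k\in X$ with $k\ge1$, and $x\in[z_0,z_k]\cap X$, then
\[
\sum_{i=1}^k 2^{-\delta(x,\,[z_{i-1},z_i]\cap X)}\ge \tfrac12 .
\]
\end{lemma}

\begin{proof}
We induct on $k$. If some $[z_{i-1},z_i]$ passes within $2$ of $x$, its term is at least $1/2$ by $(*)$. Otherwise, let $l+1$ be the least index for which $[z_0,z_{l+1}]$ passes within $1$ of $x$. Then $1\le l<k$. Triangles in $\Hy^3$ are $1$-thin, so $[z_0,z_l]$ passes within $2$ of $x$, and $[z_l,z_k]$ passes within $1$ of $x$. By $(*)$, each contains a point of $X$ one hop from $x$. By induction applied at these points, the terms with $i\le l$ and those with $i>l$ each sum to at least $1/4$.
\end{proof}

\subsection{Retracting a chain}
Call a geodesic segment with ends in $X$ {\bf admissible} if all its points in $X$ are near $\HH$. Say that it is {\bf attached} to a block if these points also project near that block. For instance, a segment whose ends lie in $X$ and near one tube of $\HH$ is admissible.

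\begin{lemma}\label{block}
Let $\Delta,\Delta'$ be triangles of one lifted block or pair of pants. Suppose that each has a vertex in $I$, and that they overlap or share a vertex. Then $x(\Delta)$ is joined to $x(\Delta')$ by a path of two admissible segments. In the case of a block, both are attached to it.
\end{lemma}

\begin{proof}
Let $W$ be the underlying subsurface. Give it a hyperbolic metric with geodesic boundary, from a fixed finite list, so that $\til W$ is uniformly quasi-isometric to the lifted block or pair of pants. Replacing punctures by geodesics does not change the circular order of the vertices. Call the lifts of the boundary curves, and of the old and new curves, {\bf cuffs}. Each cuff $v$ is mapped near $T_v$. Let $z,z'\in\til W$ be the centres of the two triangles.

First, $[z,z']$ stays near cuffs with an endpoint in $I$. To see this, let $\alpha,\alpha'\in I$ be vertices of $\Delta,\Delta'$. Then $[z,z']$ lies near $[z,\alpha)\cup(\alpha,\alpha')\cup(\alpha',z']$. The two rays follow the cuffs ending at $\alpha$ and $\alpha'$. Any point of $(\alpha,\alpha')$ lies in a right-angled hexagon of a pants decomposition, and so in the convex hull of three nearby cuffs. One of these must have an endpoint in the subarc $[\alpha,\alpha']$ of $I$.

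Second, let $y$ be a common point or vertex of the triangles. Each of $[z,y]$ and $[z',y]$ follows a single cuff. By thinness, $[z,z']$ splits into two parts, each following a single cuff. The image of such a part is at bounded Hausdorff distance from an orbit segment $x,gx,\dots,g^kx$, where $g\in\rho(G)$ moves $x$ a bounded distance.

Consider the geodesic segment joining the ends of this image. If $g$ stabilises a removed component, the segment lies in that component, apart from bounded pieces at its ends. Otherwise the translation length of $g$ is bounded below, and the orbit is a uniform quasi-geodesic. In both cases the points of the segment in $X$ are near the image, and hence near both $\HH$ and the block.
\end{proof}

\begin{lemma}\label{retract}
Let $\Delta_0,\dots,\Delta_r$ be a chain in which $\Delta_0$ and $\Delta_r$ have a vertex in $I$. Then $x(\Delta_0)$ is joined to $x(\Delta_r)$ by a path of admissible segments. Apart from at most $4r$ of them, they are attached to blocks, with at most $2r$ attached to each block.
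\end{lemma}

\begin{proof}
Let $\eta\notin I$ be generic. Exactly one triangle of level $j$ has $a,b,\eta$ behind its three different sides; call it $D_j(\eta)$. It has a vertex in $I$. Any two triangles that separate $a,b,\eta$ in this way overlap. So $D_{j-1}(\eta)$ and $D_j(\eta)$ are either equal or are overlapping triangles of one lift of $B_j$. By Lemma \ref{block}, for any levels $j,j'$ the points $x(D_j(\eta))$ and $x(D_{j'}(\eta))$ are joined by attached admissible segments, at most two for each block. Call this path a {\bf run}.

Call a leaf {\bf crossing} if exactly one of its endpoints is in $I$. Among the endpoints of the crossing leaves of $\Lambda_j$, the two nearest to $\eta$, one on each side, are the other two vertices of $D_j(\eta)$.

Fix a level for each triangle of the chain. For such a triangle $\Delta$, of level $j$, put $\pi(\Delta)=\Delta$ if it has a vertex in $I$. Otherwise put $\pi(\Delta)=D_j(\eta)$ for any generic $\eta$ between its outermost vertices in $S^1\setminus I$. No crossing leaf ends there, so the choice of $\eta$ does not matter.

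Let $\Delta,\Delta'$ be consecutive triangles, of levels $j,j'$, with common vertex $\xi=v^+$. If $\xi\in I$, one admissible segment joins $x(\Delta)$ to $x(\Delta')$. Suppose that $\xi\notin I$. At each of the two levels there are arbitrarily small leaves ending at $\xi$, on both sides. Choose a generic $\eta$ so close to $\xi$ that, at both levels, it lies behind such a leaf with both ends outside $I$.

If no crossing leaf of $\Lambda_j$ ends at $\xi$, then $\pi(\Delta)=D_j(\eta)$. Otherwise $\xi$ is a vertex of both $\pi(\Delta)$ and $D_j(\eta)$. If these triangles lie in the same lifted pair of pants, Lemma \ref{block} joins them by two admissible segments. If not, they lie on opposite sides of $v$. Then $I$ meets both sides of $v$ and omits $v^+$, so it contains the other endpoint of $v$. Thus $T_v\subset\HH$, and one segment suffices.

The same applies to $\pi(\Delta')$ and $D_{j'}(\eta)$. So one run and at most four further segments join $x(\pi(\Delta))$ to $x(\pi(\Delta'))$. Concatenate these paths.
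\end{proof}

\subsection{Proof of Theorem \ref{qc}}
Both $c(a)$ and $c(b)$ are limits of points of $\HH\cap X$. It therefore suffices to bound, for $x_0,y_0\in\HH\cap X$, the maximum $D$ of the distance to $\HH$ on $[x_0,y_0]\cap X$. Suppose that $D>2$ and that it is attained at $z$.

Moving from $z$ towards $x_0$, let $x$ be the first point of $X$ at distance at least $2D+3$ from $z$. Put $x=x_0$ if there is none. Define $y$ similarly, and let $x',y'\in\HH\cap X$ be nearest points of $\HH$ to $x,y$. The segments $[x,x']$ and $[y,y']$ stay more than $2$ away from $z$. So $[x',y']$ passes within $2$ of $z$, and by $(*)$ it contains a point $z'\in X$ within $5$ of $z$.

The path $[x',x]\cup[x,y]\cup[y,y']$ has length $O(D)$ outside the tubes. By Lemma \ref{chain}, a chain of length $O(D)$ joins the tubes of $\HH$ containing $x'$ and $y'$. If $T_v\subset\HH$, then some triangle with vertex $v^+$ has a vertex in $I$, because the vertices of such triangles accumulate at the other endpoint of $v$. So we may assume that the first and last triangles have a vertex in $I$.

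By Lemma \ref{retract}, a path of admissible segments joins $x'$ to $y'$, with $O(D)$ segments attached to each block and $O(D)$ others. Every admissible segment has $\delta$-distance at least $D/5-K$ from $z'$. Let $d_j$ be the distance in $\mathcal B$ from $B_j$ to a piece nearest to the projection of $z'$. By \eqref{lip}, a segment attached to $B_j$ also has $\delta$-distance at least $d_j/K-K$ from $z'$. Averaging these two bounds and applying Lemma \ref{div}, we obtain
\[
\tfrac12\le K D\,2^{-D/10}\Bigl(1+\sum_j 2^{-d_j/K}\Bigr).
\]
The sum is bounded by Lemma \ref{growth}. Hence $D$ is bounded. \qed

\section{Pointwise convergence away from crown tips}\label{snontip}

We return to the sequence $(\rho_n)$. If $\xi$ is fixed by a non-trivial element of $G$, then $c_n(\xi)\to c_\infty(\xi)$, since fixed points depend continuously on the isometry. Such points are dense in $S^1$. So $c_n(\xi)\to c_\infty(\xi)$ also holds wherever $(c_n)$ is equicontinuous.

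\begin{proposition}\label{equi}
Suppose that $\xi$ is neither fixed by a non-trivial element of $G$, nor a tip of a crown domain of any irrational lamination. Then $(c_n)$ is equicontinuous at $\xi$.
\end{proposition}

\begin{proof}
Suppose not. Along a subsequence there are arcs $[a_n,b_n]$ shrinking to $\xi$ such that the geodesics $(c_n(a_n),c_n(b_n))$ meet a fixed ball. The injectivity radius is bounded below on this ball. By Theorem \ref{qc}, there are tubes $T_{v_n}$ at bounded distance from $o$ with endpoints $\xi_n\to\xi$.

For each $g\in G$, the tubes $T_{gv_n}$ are also at bounded distance from $o$. By Lemma \ref{chain}, $\xi_n$ is joined to $g\xi_n$ by boundedly many simple geodesics placed end to end. In the limit, finitely many simple geodesics placed end to end join $\xi$ to $g\xi$. So infinitely many points can be reached from $\xi$ in this way.

In particular $\xi$ is an end of a simple geodesic, and this end accumulates on an irrational lamination $\mu$. Every simple geodesic ending at $\xi$ accumulates on $\mu$, and so cannot cross $\til\mu$. As $\xi$ is not a tip, such a geodesic is a leaf, or a diagonal of a finite complementary polygon. The same holds at its other end. So only the ends of one leaf, or the vertices of one finite polygon, can be reached from $\xi$. This is a contradiction.
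\end{proof}

\begin{proposition}\label{nontip}
If $c_n(\xi)\not\to c_\infty(\xi)$, then $\xi$ is a tip of a crown domain of an ending lamination of $\rho_\infty$.
\end{proposition}

\begin{proof}
By the above, $\xi$ is a tip for some irrational lamination $\mu$. Pass to a subsequence with $c_n(\xi)\to z\ne c_\infty(\xi)$. Choose a leaf $(\eta',\xi')$ of $\til\mu$ such that $\xi'$ is not a tip, and fix $o'\in\Hy^2$. Every half-leaf is dense in $\mu$, so there are $g_k\in G$ with
\[
g_ko'\to\xi,\qquad g_k^{-1}o'\to\eta',\qquad g_k^{-1}\xi\to\xi'.
\]
Then $\rho_\infty(g_k)o\to c_\infty(\xi)$ and $\rho_\infty(g_k)^{-1}o\to c_\infty(\eta')$. Since $z\ne c_\infty(\xi)$, it follows that $\rho_\infty(g_k)^{-1}z\to c_\infty(\eta')$.

On the other hand, $\rho_\infty(g_k)^{-1}z=\lim_n c_n(g_k^{-1}\xi)$. This tends to $c_\infty(\xi')$ as $k\to\infty$, by equicontinuity at $\xi'$. Thus $c_\infty(\eta')=c_\infty(\xi')$, and $\mu$ is an ending lamination by Theorem \ref{ct}.
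\end{proof}

\section{Convergence and non-convergence at crown tips}\label{stip}

We use the notation of \S\ref{ends} and pass to subsequences freely. From now on $n$ is large, and `bounded' means independently of $n$.

\subsection{Heights}
Let $U_n$ be the lifted tube of $\til\sigma$. These tubes converge to a horoball at $p$. For $\xi$ not fixed by $s$, let $q_n(\xi)$ be the nearest-point projection of $c_n(\xi)$ to $\partial U_n$. Then $c_n(\xi)\to p$ if and only if $q_n(\xi)$ leaves every compact set.

If two points have projections that are far apart, the geodesic between them passes within $1$ of both projections and goes deep into $U_n$. Hence every other tube projects to a set of diameter bounded in terms of $S$.

The flat torus $\partial U_n/\langle\rho_n(s)\rangle$ is foliated by short closed geodesics representing $\sigma$, which we call {\bf longitudes}. They are parametrised by a {\bf height} in $\mathbb R/h_n\mathbb Z$, where $h_n\to\infty$. We normalise the height to vanish at the projection of $o$ and to increase towards $E$. It converges to a real height on $A$. For a puncture, put $h_n=\infty$.

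Let $R\subset S^1$ be the open arc to the right of $\til\sigma$; for a puncture, $R$ is the complement of the cusp point. The part of $\Hy^3$ outside $U_n$ and to the right of $\til\sigma\times\mathbb R$ is simply connected, and has $c_n(R)$ on its boundary. So the height of the projection lifts to a continuous real function $t_n$ on this region and on $R$, which agrees with the height on $A$ in $E$. In the conjoining case, the point of height $-\tau$ near $e'$ has $t_n=h_n-\tau+o(1)$.

\begin{lemma}\label{witness}
There is $K_0=K_0(S)$ with the following property. If $\xi,\xi'\in R$, and their heights differ by at least $K_0$ modulo $h_n$, then some tube within $K_0$ of $q_n(\xi)$ has an endpoint in $[\xi,\xi']\subset R$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{qc} to a point of $(c_n(\xi),c_n(\xi'))$ within $1$ of $q_n(\xi)$.
\end{proof}

\begin{lemma}\label{adjacent}
If $\zeta,\zeta_1$ are adjacent tips of $C$, then $d(q_n(\zeta),q_n(\zeta_1))$ is bounded.
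\end{lemma}

\begin{proof}
Realise $\lambda\cup\sigma$ by a pleated surface. If the projections were far apart, the side $(\zeta,\zeta_1)$ would go deep into $U_n$. It would then meet a very thin part of the surface, whose short element stabilises $U_n$. This part is a collar of $\til\sigma$, which no leaf of $\til\lambda$ enters.
\end{proof}

The next lemma says that the tubes in $E$ form a barrier which $c_n$ cannot cross near a tip.

\begin{lemma}\label{barrier}
There is a tip $\zeta$ of $C$ with the following property. For every large $\tau$ there is $b\in R$ such that $t_n(b)$ is bounded and exceeds $\tau+K_0$, and
\[
\tau<t_n<\tau+h_n\quad\text{on }[b,\zeta]
\]
for all large $n$.
\end{lemma}

\begin{proof}
Take pairs of pants in $E$ meeting $A$ at heights $\tau_i\to\infty$. Each has a boundary curve $\gamma_i$ in the interior of $\Sigma$. So it gives a triangle with a side $(\til\sigma^+,b_i)$, where $b_i\in R$ is an endpoint of a lift of $\gamma_i$. For large $n$ we have $t_n(b_i)=\tau_i+O(1)$, uniformly in $i$. After translating by powers of $s$, we may assume that $b_i\to\zeta\in R$. The curves $\gamma_i$ exit $e$, so their Hausdorff limits contain $\lambda$. Hence $(\til\sigma^+,\zeta)$ does not cross $\til\lambda$, and $\zeta$ is a tip.

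The tubes within $K_0$ of height $\tau$ belong to blocks of $E$. They form finitely many $s$-orbits, independent of large $n$. Their endpoints are discrete in $R$, and none is $\zeta$, since no element of $G$ other than the identity fixes $\zeta$. Choose $b=b_i$ with $i$ so large that $[b,\zeta]$ contains none of these endpoints and $t_n(b)>\tau+K_0$. By Lemma \ref{witness}, no point of $[b,\zeta]$ has height $\tau$ modulo $h_n$. The claim follows by connectedness.
\end{proof}

Fix this tip $\zeta$. Lemma \ref{barrier} shows that $t_n(\zeta)\to+\infty$ and that $t_n(\zeta)-h_n$ is bounded above. Up to passing to a subsequence, the following conditions are therefore equivalent:
\begin{equation}\label{real}
C\text{ is realised}\iff (q_n(s^{k_n}\zeta))\text{ is bounded for some }k_n\iff t_n(\zeta)=h_n+O(1).
\end{equation}
For the first equivalence, note that a limiting side has an endpoint other than $p$, and use Lemma \ref{adjacent}. Conversely, if $c_n(s^{k_n}\zeta)\to z\ne p$, then $\rho_\infty(s)z\neq z$, so one of the finitely many sides between $s^{k_n}\zeta$ and $s^{k_n+1}\zeta$ has a limiting geodesic. In particular, a crown at a puncture is never realised.

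\subsection{Coupled ends}

\begin{proposition}\label{coupled}
If $C$ is realised, then $e$ is coupled with partner $e'$, and the cusp of $\sigma$ conjoins them.
\end{proposition}

\begin{proof}
Let $f_0\colon\Sigma\to M_n$ be the pull-back of a fixed horizontal surface in $E$, extended radially to the cores of the tubes of $\partial\Sigma$, or out along the cusps. Let $f_1\colon\Sigma\to M_n$ be a pleated surface realising $\partial\Sigma$, $\lambda$ and the geodesic $(\til\sigma^+,\zeta)$.

Outside the tubes, $f_1(\Sigma)$ is covered by boundedly many unit balls. We may assume that each ball converges or leaves every compact set. So there is a compact $Z\subset N_0$ such that both surfaces eventually miss any given compact subset of $N_0\setminus Z$. Let $E'$ be the component of $N_0\setminus Z$ containing the far end of $A$. Let $Q\subset E'$ be a compact connected submanifold containing a longitude $\ell$ of height $-\tau'$, with $\tau'$ large, and pull it back to $M_n$.

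Let $H<G$ be the stabiliser of $\til\Sigma$. Lift $f_0$ and $f_1$ to $\Hy^3/\rho_n(H)$, and join them by a proper geodesic homotopy $f$ that keeps $\partial\Sigma$ on its closed geodesics. Let $\widehat Q$ be the component of the preimage of $Q$ containing the copy of $\ell$ on $\partial U_n/\langle\rho_n(s)\rangle$. The degree of $f$ is constant on $\widehat Q$. We claim that it is $\pm1$.

Let $r$ be a ray from $\til\sigma$ to $\zeta$ that joins $(\til\sigma^+,\zeta)$ deep inside the collar and then follows it. Let $\til\ell\subset\partial U_n$ be the lift of $\ell$. After a perturbation, $f^{-1}(\ell)$ is a union of circles. A circle covering $\ell$ with degree $k$ is homotopic to $\sigma^k$, and so contributes $k$ to the intersection number of the disc $\til f(r\times[0,1])$ with $\til\ell$. Thus the degree of $f$ is, up to sign, the linking number of $\til\ell$ with the boundary of this disc.

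We compute the linking number by intersecting with the half-plane of points outside $U_n$ that project to $\til\ell$. Outside $U_n$, the path $\til f_0(r)$ stays on the right, and along it $t_n$ goes from a bounded positive value to $t_n(\zeta)=h_n+O(1)$. So it crosses the half-plane algebraically once, at the value $h_n-\tau'$. The part of $\til f_1(r)$ outside $U_n$ projects near $q_n(\zeta)$, so it does not cross. The rest of the boundary lies on the axis. This proves the claim.

Hence $\widehat Q$ lies in the image of $f$, which has two consequences. First, $Q$ lies within a distance of the convex core that is independent of $Q$ and $n$. So $e'$ is not geometrically finite, and the far end of $A$ runs along blocks. Second, $\widehat Q$ is compact, so a finite-index subgroup of $\pi_1(Q)$ maps into $H$. Since $H$ contains the roots of its non-trivial elements, all of $\pi_1(Q)$ does.

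The pairs of pants far out in $E'$ are therefore parallel into $\Sigma$, and those meeting $A$ do so on the right annulus. As $A$ is not entirely vertical, it has crossed the bottom, left and top annuli and descends the right one. So $e'$ points downward and lies above $e$.
\end{proof}

\subsection{Twisting}
Assume that $C$ is realised, and choose $k_n$ as in \eqref{real}. Fix $\tau$ and $b$ as in Lemma \ref{barrier}, and fix a large $\tau'$. Let $b_n$ be the last point of $[b,\zeta]$, counted from $b$, at which $t_n=h_n-\tau'$. Lemma \ref{witness} gives a tube $T_{v_n}$ within $K_0$ of $q_n(b_n)$, with an endpoint in $[b_n,\zeta]$.

\begin{lemma}\label{drift}
The sets $q_n(s^{k_n}[b_n,\zeta])$ lie in a fixed compact set.
\end{lemma}

\begin{proof}
On $[b_n,\zeta]$ we have $h_n-\tau'\le t_n\le h_n+\tau$. Apply Lemma \ref{witness} to $b$ and a point of this arc. It shows that each point of $q_n([b_n,\zeta])$ is within $K_0$ of a tube with an endpoint in $[b,\zeta]$. The tubes within $K_0$ of this band of heights form boundedly many $s$-orbits. Each orbit has boundedly many members with an endpoint in the fixed arc $[b,\zeta]$, and each member has bounded projection. So the connected set $q_n([b_n,\zeta])$ has bounded diameter. It contains $q_n(\zeta)$, and the lemma follows.
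\end{proof}

\begin{proposition}\label{untwisted}
The cusp is untwisted if and only if $(k_n)$ is bounded.
\end{proposition}

\begin{proof}
Two vertices of a triangle that lie in the same open arc have positions differing by at most $1$. Otherwise the side joining them would cross its $s$-translate. So the positions of the vertices of nearby triangles change by a bounded amount along any bounded path that avoids the interior of $U_n$ and stays on one side of $\til\sigma$.

Start at a point of $\partial U_n$ over a fixed point of $A\cap E$ and at bounded distance from $o$. There the nearby triangles have bounded positions. By Lemma \ref{drift}, a bounded path on $\partial U_n$ leads from this point to $q_n(s^{k_n}b_n)$. It crosses the bottom, left and top annuli in turn. Continue it to the tube of $s^{k_n}v_n$, which has an endpoint at position $k_n+O(1)$. This last part lies over $E'$, and so it is on the right by the proof of Proposition \ref{coupled}.

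Take lifts $\til u_n$ and $\til u_n'$ crossing $\til\sigma$ where the path crosses the bottom and the top. The geometry there is bounded, so their endpoints have positions close to those of the neighbouring triangles on each side. Following the path, we find that the right end of $\til u_n$ has position $O(1)$, that the two left ends have positions differing by $O(1)$, and that the right end of $\til u_n'$ has position $k_n+O(1)$. So the quantity \eqref{twist} equals $|k_n|+O(1)$.
\end{proof}

\subsection{Well-approximated crown domains}

\begin{proposition}\label{well}
Suppose that the cusp of $\sigma$ conjoins $e$ to a simply degenerate partner. Then, up to passing to a subsequence, $C$ is well approximated if and only if it is realised.
\end{proposition}

\begin{proof}
Suppose that $c_F$ sends one limit tip to $p$. By Theorem \ref{ct}, it is then a tip of an ending lamination of $\pi_1(F)$ at the cusp point of $\sigma$. The geodesics from the cusp point to the limit tips do not cross in $F$. So none of them crosses that lamination, and $c_F$ sends every limit tip to $p$. It therefore suffices to consider the limit tip $\zeta'=\lim\kappa_n(s^{k_n}\zeta)$.

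Suppose that $c_F(\zeta')\ne p$. Take a closed arc $J$ around $\zeta'$ with $p\notin c_F(J)$, so that heights are bounded on $c_F(J)$. Choose a lift of a model curve near $e'$, interior to $F$, with an endpoint in $J$, and let $a_n\in R$ be the corresponding endpoint. Its tube is joined to the top of the right annulus by a bounded path on the right. Hence $t_n(a_n)=h_n+O(1)$.

For large $\tau'$, a tube within $K_0$ of height $-\tau'$ belongs to the blocks near $e'$. The map $c_F\circ\kappa_n$ sends its endpoints in $R$ to points of height $-\tau'+O(1)$, uniformly in $\tau'$. So it has no endpoint in $\kappa_n^{-1}(J)$. By Lemma \ref{witness}, $t_n$ omits the value $h_n-\tau'$ on $[a_n,s^{k_n}\zeta]$. Thus $t_n(\zeta)>h_n-\tau'$, and $C$ is realised by \eqref{real}.

Conversely, suppose that $C$ is realised, and take $k_n$, $b_n$ and $v_n$ as in the previous subsection. The tube of $s^{k_n}v_n$ is near $e'$ and at bounded distance from $o$. So we may assume that its endpoint in $s^{k_n}[b_n,\zeta]$ has a constant image $a$ under $\kappa_n$, and then $c_F(a)\neq p$. The points $\kappa_n(s^{k_n}\zeta)$ stay within boundedly many periods of $a$, so we may use these $k_n$ to define $\zeta'$. If $\zeta'=a$, we are done.

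Otherwise, consider a loxodromic fixed point of $\pi_1(F)$ strictly between $a$ and $\zeta'$. The corresponding points of $S^1$ eventually lie in $s^{k_n}[b_n,\zeta]$, and their $c_n$-images converge to its $c_F$-image. By Lemma \ref{drift}, all such images lie in one compact subset of $S^2\setminus\{p\}$. These fixed points are dense, so $c_F(\zeta')\ne p$.
\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
Suppose that $c_n(\xi)\not\to c_\infty(\xi)$. By Proposition \ref{nontip}, $\xi$ is a tip of a crown domain $C$ of an ending lamination, and so $c_\infty(\xi)=p$. Along a subsequence $(q_n(\xi))$ is bounded, and by Lemma \ref{adjacent} so is $(q_n(\zeta))$. Thus $C$ is realised, with $k_n=0$. Proposition \ref{coupled} shows that $e$ is coupled and that the cusp is conjoining. Proposition \ref{untwisted} shows that the cusp is untwisted. Finally, $C$ is well approximated, by Proposition \ref{well} or, for a wild partner, by definition.

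Conversely, suppose that the three conditions hold along a subsequence. Then $C$ is realised, by Proposition \ref{well} or by definition. By Proposition \ref{untwisted}, the integers $k_n$ in \eqref{real} are bounded, and so $(q_n(\zeta))$ is bounded. By Lemma \ref{adjacent}, $(q_n(\xi))$ is bounded for every tip $\xi$ of $C$. Hence $c_n(\xi)\not\to p=c_\infty(\xi)$. \qed

\begin{thebibliography}{JKLO}

\bibitem[Br]{Br} J. Brock, \emph{Iteration of mapping classes and limits of hyperbolic 3-manifolds}, Invent. Math. 143 (2001).

\bibitem[BCM]{BCM} J. Brock, R. Canary and Y. Minsky, \emph{The classification of Kleinian surface groups, II: the ending lamination conjecture}, Ann. of Math. 176 (2012).

\bibitem[Ca]{Ca} R. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology 35 (1996).

\bibitem[CEG]{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, London Math. Soc. Lecture Note Ser. 111 (1987).

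\bibitem[Fl]{Fl} W. Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. 57 (1980).

\bibitem[Ge]{Ge} V. Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. 22 (2012).

\bibitem[GP]{GP} V. Gerasimov and L. Potyagailo, \emph{Quasi-isometric maps and Floyd boundaries of relatively hyperbolic groups}, J. Eur. Math. Soc. 15 (2013).

\bibitem[JKLO]{JKLO} W. Jeon, I. Kapovich, C. Leininger and K. Ohshika, \emph{Conical limit points and the Cannon-Thurston map}, Conform. Geom. Dyn. 20 (2016).

\bibitem[LMS]{LMS} C. Leininger, M. Mj and S. Schleimer, \emph{The universal Cannon-Thurston map and the boundary of the curve complex}, Comment. Math. Helv. 86 (2011).

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem[Mc]{Mc} C. McMullen, \emph{Local connectivity, Kleinian groups and geodesics on the blowup of the torus}, Invent. Math. 146 (2001).

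\bibitem[Min]{Min} Y. Minsky, \emph{The classification of Kleinian surface groups, I: models and bounds}, Ann. of Math. 171 (2010).

\bibitem[Mit]{Mit} M. Mitra, \emph{Cannon-Thurston maps for trees of hyperbolic metric spaces}, J. Differential Geom. 48 (1998).

\bibitem[Mj1]{Mj1} M. Mj, \emph{Cannon-Thurston maps for surface groups}, Ann. of Math. 179 (2014).

\bibitem[Mj2]{Mj2} M. Mj, \emph{Ending laminations and Cannon-Thurston maps}, with an appendix by S. Das and M. Mj, Geom. Funct. Anal. 24 (2014).

\bibitem[Mj3]{Mj3} M. Mj, \emph{Cannon-Thurston maps for Kleinian groups}, Forum Math. Pi 5 (2017).

\bibitem[MO]{MO} M. Mj and K. Ohshika, \emph{Discontinuous motions of limit sets}, Algebr. Geom. Topol. 21 (2021), 3401--3444.

\bibitem[MS1]{MS1} M. Mj and C. Series, \emph{Limits of limit sets I}, Geom. Dedicata 167 (2013).

\bibitem[MS2]{MS2} M. Mj and C. Series, \emph{Limits of limit sets II: geometrically infinite groups}, Geom. Topol. 21 (2017), 647--692.

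\bibitem[Oh]{Oh} K. Ohshika, \emph{Divergence, exotic convergence and self-bumping in quasi-Fuchsian spaces}, Ann. Fac. Sci. Toulouse Math. (6) 29 (2020), 805--895.

\bibitem[Th]{Th} W. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

\end{thebibliography}
\end{document}
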